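\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\al}{\bar\alpha}
\newcommand{\be}{\bar\beta}

\title{Conformal Killing $2$-forms in dimension five and nearly Sasakian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give the local classification of conformal Killing $2$-forms on Riemannian $5$-manifolds, with no assumption on closedness, symmetry or curvature. Apart from the conformally flat case there are seven types. Four of them are built from Killing forms in lower dimension. The other three are the nearly Sasakian and nearly cosymplectic structures of Sasaki-Einstein manifolds, a family of homogeneous spaces which includes $S^2\times S^3$, and an infinite dimensional family defined by vortices on Riemann surfaces. On a closed manifold we prove that a solution which is somewhere neither conformally flat, nor conformally closed, nor conformally Killing is everywhere of one of the last three types. If the fundamental group is finite, the universal cover is then conformal to a Sasaki-Einstein manifold or to a homogeneous $S^2\times S^3$. Finally, on an Einstein $5$-manifold of non-constant curvature, a solution with $\delta\psi\wedge\psi\wedge\psi\not\equiv0$ is closed or nearly Sasakian.
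\end{abstract}

\maketitle

\section{Introduction}

Killing forms were introduced by Yano \cite{Ya}, and their conformally invariant version by Tachibana \cite{Ta} and Kashiwada \cite{Ka}. A $2$-form $\psi$ on a Riemannian manifold $(M,g)$ is \emph{conformal Killing} if
\begin{equation}\label{CK}
(\nabla_X\psi)(Y,Z)=T(X,Y,Z)+g(X,Y)\zeta(Z)-g(X,Z)\zeta(Y)
\end{equation}
for some $3$-form $T$ and some $1$-form $\zeta$. These are constant multiples of $d\psi$ and $\delta\psi$, and $\psi$ is \emph{Killing} if $\zeta=0$. Equation \eqref{CK} is preserved by
\[
(g,\psi)\longmapsto(\Omega^2g,\,c\,\Omega^3\psi),
\]
where $\Omega$ is a positive function and $c\ne0$ is a constant. We call two such pairs \emph{equivalent}. We call $\psi$ \emph{conformally closed}, or \emph{conformally Killing}, if it is equivalent to a closed, or to a Killing, form.

Several geometries are special solutions of \eqref{CK}. The fundamental forms of nearly K\"ahler and nearly cosymplectic manifolds are Killing. An almost contact metric structure $(\phi,\xi,\eta,g)$ is nearly Sasakian in the sense of \cite{BSY} exactly when $\psi=g(\phi\,\cdot,\cdot)$ satisfies \eqref{CK} with $\zeta=\eta$. Cappelletti-Montano and Dileo \cite{CD} proved that in dimension five the nearly Sasakian non-Sasakian and the nearly cosymplectic non-coK\"ahler structures come from Sasaki-Einstein $SU(2)$-structures. De Nicola, Dileo and Yudin \cite{DDY} then showed that in higher dimension every nearly Sasakian manifold is Sasakian.

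Much less is known about the general solution of \eqref{CK}. Closed solutions were classified by Houri, Oota and Yasui \cite{HOY}, see also \cite{KFK}; in the Einstein case they lead to the generalized Kerr-NUT-(A)dS metrics. Killing $2$-forms in dimension four were classified by Gauduchon and Moroianu \cite{GM}. There are also results for compact symmetric spaces \cite{MS} and for left invariant forms on Lie groups \cite{AD,HO}. To our knowledge, the literature contains no unrestricted classification in any dimension greater than four. Nearly Sasakian $5$-manifolds show that such a classification does not reduce to the closed and the Killing case.

In this paper we solve \eqref{CK} in dimension five. By Hodge duality this also covers conformal Killing $3$-forms, and the remaining degrees correspond to conformal vector fields.

\begin{theorem}\label{main}
Let $\psi\not\equiv0$ be a conformal Killing $2$-form on a Riemannian $5$-manifold $(M,g)$. Every point of a dense open subset of $M$ has a neighbourhood on which either $g$ is conformally flat, or $(g,\psi)$ is equivalent to one of the following pairs:
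\begin{enumerate}
\item[I.] the product of a surface and a $3$-manifold, with the area form of the surface;
\item[II.] a product $N^4\times\mathbb R$, with a Killing $2$-form of rank four on $N$;
\item[III.] $g=dt^2+a(t)^2g_1+b(t)^2g_2$ and $\psi=a^3\chi_1+b^3\chi_2$, where $g_1,g_2$ are metrics on two surfaces, with area forms $\chi_1,\chi_2$;
\item[IV.] $g=g_N+\eta\otimes\eta$ on a principal $\mathbb R$-bundle over $N^4$, where $\psi$ is a Killing $2$-form of rank four on $N$ and $\eta$ is a connection form with $d\eta=-2*_N\psi$;
\item[V.] a nearly Sasakian non-Sasakian, or nearly cosymplectic non-coK\"ahler, structure with its fundamental form;
\item[VI.] one of the homogeneous models of Example \ref{hom};
\item[VII.] one of the vortex models of Example \ref{vortex}.
\end{enumerate}
Conversely, all these forms are conformal Killing. Those of types \emph{I--III} are Killing, those of type \emph{IV} are conformally closed, and those of types \emph{V--VII} are nowhere conformally closed.
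\end{theorem}

Types II and IV are made explicit by \cite{GM}, and type IV contains the Sasakian structures. Each of the types V, VI and VII contains both Killing forms and forms which are not conformally Killing. Among the latter, type VI gives a two-parameter family on the Stiefel manifold $V_2(\mathbb R^4)\cong S^2\times S^3$, and type VII gives closed examples depending on an arbitrary metric on a surface.

Theorem \ref{main} does not describe how different types may meet along the complement of the dense open set. We prove that the exceptional solutions never meet any other type. No analyticity is assumed.

\begin{theorem}\label{global}
Let $\psi$ be a conformal Killing $2$-form on a closed Riemannian $5$-manifold $(M,g)$. Suppose that there is a non-empty open set, on no non-empty open subset of which $g$ is conformally flat, or $\psi$ is conformally closed, or $\psi$ is conformally Killing. Then $\psi$ has rank four everywhere. Up to constant factors, the pair $(|\psi|^{-2}g,|\psi|^{-3}\psi)$ is nearly Sasakian, or is everywhere locally of type \emph{VI}, or is everywhere locally of type \emph{VII}.

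If moreover $\pi_1(M)$ is finite, the universal cover of $M$ is conformal to a Sasaki-Einstein manifold or to $V_2(\mathbb R^4)$ with an $SO(4)$-invariant metric.
\end{theorem}

For Einstein metrics no conformal change is needed, and nearly Sasakian geometry is the only exception left.

\begin{theorem}\label{einstein}
Let $\psi$ be a conformal Killing $2$-form on an Einstein $5$-manifold $(M,g)$ of non-constant curvature, and assume that $\delta\psi\wedge\psi\wedge\psi\not\equiv0$. Then either $d\psi=0$ or, after multiplying $g$ and $\psi$ by constants, $\psi$ is the fundamental form of a nearly Sasakian non-Sasakian structure.
\end{theorem}

Thus, under this non-degeneracy condition, the closedness hypothesis in the five-dimensional Riemannian case of \cite{HOY} can be dropped, at the only cost of adding the Sasaki-Einstein manifolds.

In Section 2 we compute the Levi-Civita connection in a frame of eigenvectors of $\psi$, as is done in \cite{HOY} for closed forms. Two complex functions $p,q$ appear, which obstruct conformal closedness. Section 3 contains the main step: if one of them and the Weyl tensor are both non-zero, the ratio of the eigenvalues of $\psi$ is constant. We treat the case $p=q=0$ in Section 4 and the case of constant ratio in Section 5. Theorems \ref{global} and \ref{einstein} are proved in Sections 6 and 7.

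\medskip
Manifolds are smooth and connected, and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ for $1$-forms.

\section{Preliminaries}

Let $\psi\not\equiv0$ satisfy \eqref{CK} on a $5$-manifold, so that $d\psi=3T$ and $\delta\psi=-4\zeta$. Define $F$ by $\psi(X,Y)=g(FX,Y)$. We put $R(X,Y,Z,U)=g(R_{XY}Z,U)$ with $R_{XY}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and we denote by $W$ the Weyl tensor. For the pair $(\Omega^2g,\Omega^3\psi)$ one has
\begin{equation}\label{conf}
F'=\Omega F,\qquad T'=\Omega^3(T+d\log\Omega\wedge\psi),\qquad
\zeta'=\Omega\big(\zeta+\psi(\nabla\log\Omega,\cdot)\big).
\end{equation}
By \cite{Se}, $\psi$ is a component of a parallel section for a linear connection built from $g$. Hence $\psi$ does not vanish on any open set, and it is real analytic if $g$ is. On a simply connected conformally flat manifold the solutions form a space of dimension $35$, described in \cite{Se} for the sphere.

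We shall use two facts from \cite[Sections 4 and 5]{CD}: the metric of a nearly Sasakian non-Sasakian $5$-manifold is homothetic to a Sasaki-Einstein metric, and so is the metric of a nearly cosymplectic non-coK\"ahler $5$-manifold. That the former is Einstein goes back to Olszak \cite{Ol}.

The next lemma is the classical integrability condition for \eqref{CK}, cf.\ \cite{Ta,MT}.

\begin{lemma}\label{FW}
Acting as a derivation, $F$ annihilates $W$.
\end{lemma}
\begin{proof}
Modulo terms containing a factor $g$, differentiating \eqref{CK} gives
\[
R(X,Y,FZ,U)+R(X,Y,Z,FU)\equiv(\nabla_XT)(Y,Z,U)-(\nabla_YT)(X,Z,U).
\]
Add the same relation with the pairs $(X,Y)$ and $(Z,U)$ interchanged. The right-hand side becomes $dT(X,Y,Z,U)=0$. Taking the trace-free part proves the claim.
\end{proof}

\begin{lemma}\label{rank2}
On an open set where $\psi$ has rank two, it is locally of type \emph{I}.
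\end{lemma}
\begin{proof}
Rescale so that $|\psi|$ is constant. Then $(\nabla_X\psi)(Y,Z)=0$ whenever $Y,Z$ both lie in $\ker F$ or both lie in $(\ker F)^\perp$. Taking $X=Y\perp Z$ in \eqref{CK} gives $\zeta=0$. Then $T(X,Y,Z)=0$ for such $Y,Z$ and all $X$, so $T=0$. Thus $\psi$ is parallel.
\end{proof}

Now consider an open set where $\psi$ has rank four and the eigenvalues of $F$ have constant multiplicities. An \emph{adapted frame} is a complex frame $E_0,E_{\pm1},E_{\pm2}$ with
\[
E_{-x}=\bar E_x,\qquad g(E_x,E_y)=\delta_{x,-y},\qquad FE_x=i\lambda_xE_x,
\]
where $\lambda_0=0$, $\lambda_{\pm1}=\pm a$ and $\lambda_{\pm2}=\pm b$. The real functions $a,b$ may have either sign. If $a^2=b^2$ we always choose $a=b$. We put
\begin{gather*}
\eta=g(E_0,\cdot),\qquad \alpha=g(E_1,\cdot),\qquad \beta=g(E_2,\cdot),\\
\omega_1=i\al\wedge\alpha,\qquad\omega_2=i\be\wedge\beta,\qquad f=a+b,\qquad h=a-b,
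\end{gather*}
so that $\psi=a\omega_1+b\omega_2$. Vectors in $H=\ker\eta$ are called \emph{horizontal}. For a function $\varphi$, we denote by $d_j\varphi$ the part of $d\varphi$ along the plane spanned by $E_{\pm j}$, and we put $d_H=d_1+d_2$. Finally, let $\Gamma_{yz}=g(\nabla E_y,E_z)$, $S=E_0\lrcorner\,T$ and
\[
u=\zeta(E_0),\qquad p=S(E_1,E_2),\qquad q=S(E_1,E_{-2}).
\]

\begin{lemma}\label{conn}
Equation \eqref{CK} is equivalent to
\begin{equation}\label{Gamma}
\begin{aligned}
f\,\Gamma_{12}&=-ip\,\eta-(E_2f)\alpha+(E_1f)\beta,\\
h\,\Gamma_{1,-2}&=-iq\,\eta-(E_{-2}h)\alpha+(E_1h)\be,\\
a\,\Gamma_{10}&=-(E_0a+iu)\alpha+ip\,\be+iq\,\beta+(E_1a)\eta,\\
b\,\Gamma_{20}&=-(E_0b+iu)\beta-ip\,\al-i\bar q\,\alpha+(E_2b)\eta,
\end{aligned}
\end{equation}
together with $\zeta(E_1)=-iE_1a$, $\zeta(E_2)=-iE_2b$ and
\begin{equation}\label{T}
\begin{aligned}
T&=d_2a\wedge\omega_1+d_1b\wedge\omega_2+\eta\wedge S,\\
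S&=(E_0a)\omega_1+(E_0b)\omega_2+2\,\mathrm{Re}\,(p\,\al\wedge\be+q\,\al\wedge\beta).
\end{aligned}
\end{equation}
In particular, if $a=b$ then $q=0$.
\end{lemma}
\begin{proof}
Evaluated on $(E_y,E_z)$, equation \eqref{CK} reads
\[
i(\lambda_y+\lambda_z)\Gamma_{yz}+i\delta_{y,-z}\,d\lambda_y
=T(\cdot,E_y,E_z)+\zeta(E_z)g(E_y,\cdot)-\zeta(E_y)g(E_z,\cdot).
\]
The pairs $(1,-1)$ and $(2,-2)$ give the formulas for $\zeta$ and $T$. The pairs $(1,2)$, $(1,-2)$, $(1,0)$ and $(2,0)$ then give \eqref{Gamma}. The remaining pairs are conjugate to these.
\end{proof}

The structure equations are
\begin{equation}\label{str}
\begin{aligned}
d\alpha&=\Gamma_{1,-1}\wedge\alpha+\Gamma_{12}\wedge\be+\Gamma_{1,-2}\wedge\beta+\Gamma_{10}\wedge\eta,\\
d\beta&=\Gamma_{2,-2}\wedge\beta-\Gamma_{12}\wedge\al-\overline{\Gamma_{1,-2}}\wedge\alpha+\Gamma_{20}\wedge\eta,\\
d\eta&=-2\,\mathrm{Re}\,(\Gamma_{10}\wedge\al+\Gamma_{20}\wedge\be),
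\end{aligned}
\end{equation}
with $\Gamma_{1,-1}$ and $\Gamma_{2,-2}$ imaginary. They determine the connection. Hence any coframe satisfying \eqref{Gamma} and \eqref{str} defines a conformal Killing form.

\begin{remark}\label{inv}
By \eqref{conf}, the function $u^2$ and the condition $[F,S]=0$ are invariant under conformal changes. Here $S$ is viewed as an endomorphism, and $[F,S]=0$ means $p=q=0$. So a conformally Killing form has $u=0$, and a conformally closed form has $p=q=0$. Moreover, $\delta\psi\wedge\psi\wedge\psi\ne0$ exactly where the rank is four and $u\neq0$.
\end{remark}

We shall use two symmetries of these formulas. Interchanging the indices $1$ and $2$ interchanges $a$ and $b$ and changes the sign of $p$. Interchanging $2$ and $-2$ changes the sign of $b$, and interchanges $f$ with $h$ and $p$ with $q$.

\section{The Weyl tensor and the ratio of the eigenvalues}

In this section $a^2\ne b^2$. Give the indices $0,\pm1,\pm2$ the weights $0,\pm e_1,\pm e_2$. By Lemma \ref{FW}, a component $W_{xyzw}$ of total weight $me_1+ne_2$ vanishes unless $ma+nb=0$. Since $|m|,|n|\le2$, only components of weight zero survive, unless $|a/b|\in\{\frac12,2\}$. When only these are present we call $W$ \emph{diagonal}.

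By the first Bianchi identity and the vanishing of the traces, a diagonal $W$ is determined by three real functions $\kappa_+,\kappa_-,\nu$:
\begin{gather*}
W_{1,2,-1,-2}=\kappa_+,\qquad W_{1,-2,-1,2}=\kappa_-,\qquad W_{1,0,-1,0}=-W_{2,0,-2,0}=\nu,\\
W_{1,-1,2,-2}=\mu:=\kappa_+-\kappa_-,\qquad W_{1,-1,1,-1}=\kappa+\nu,\qquad W_{2,-2,2,-2}=\kappa-\nu,
\end{gather*}
where $\kappa=\kappa_++\kappa_-$. The first symmetry above changes the sign of $\nu$, and the second interchanges $\kappa_+$ and $\kappa_-$.

For a diagonal $W$, the weight zero components of $\nabla W$ are the differentials of these functions. From $\nabla E_y=\sum_s\Gamma_{ys}E_{-s}$ we also obtain
\begin{equation}\label{table}
\begin{aligned}
(\nabla W)_{1,2,1,-1}&=(3\kappa_++\nu)\Gamma_{12},&
(\nabla W)_{1,0,1,-1}&=(\kappa+2\nu)\Gamma_{10},\\
(\nabla W)_{1,2,2,-2}&=(3\kappa_+-\nu)\Gamma_{12},&
(\nabla W)_{1,0,2,-2}&=\mu\,\Gamma_{10},\\
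(\nabla W)_{1,0,2,0}&=2\nu\,\Gamma_{12},&
(\nabla W)_{1,2,0,-2}&=(\kappa_++\nu)\Gamma_{10}.
\end{aligned}
\end{equation}
The other components of weights $\pm e_j$ and $\pm e_1\pm e_2$ that we need follow by the symmetries and by conjugation. Components of any other non-zero weight vanish.

Let $\B(x,y,z;v,w)$ be the cyclic sum over $x,y,z$ of $(\nabla_{E_x}W)_{yzvw}$. The second Bianchi identity states that
\begin{equation}\label{bianchi}
\B(x,y,z;v,w)=\sum_{\mathrm{cycl}(x,y,z)}\big(\delta_{x,-v}C_w(y,z)-\delta_{x,-w}C_v(y,z)\big),
\end{equation}
where $C$ is a constant multiple of the Cotton tensor, skew-symmetric in $y,z$.

\begin{lemma}\label{shape}
If $W$ is diagonal and $p\ne0$, there is a function $c$ such that
\[
\kappa_+=c\,fh^2,\qquad\kappa_-=c\,f(3f^2-2h^2),\qquad\nu=c\,h(2f^2-h^2).
\]
In particular $\mu=-12\,c\,fab$.
\end{lemma}
\begin{proof}
By \eqref{Gamma}, $\Gamma_{12}(E_0)=-ip/f$, $\Gamma_{10}(E_2)=ip/a$ and $\Gamma_{20}(E_1)=-ip/b$. Thus \eqref{table} gives
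\begin{align*}
\B(0,1,2;1,-1)&=-ip\Big(\frac{3\kappa_++\nu}{f}+\frac\mu b+\frac{\kappa+2\nu}{a}\Big),\\
\B(2,-2,0;1,2)&=-ip\Big(\frac{3\kappa_+-\nu}{f}+\frac{\kappa_++\nu}{a}\Big).
\end{align*}
By \eqref{bianchi} these equal $-C_1(2,0)$ and $C_1(2,0)$. Adding them, and then interchanging $1$ and $2$, we get
\[
\frac{6\kappa_+}f+\frac\mu b+\frac{2\kappa_++\kappa_-+3\nu}a=0,\qquad
\frac{6\kappa_+}f+\frac\mu a+\frac{2\kappa_++\kappa_--3\nu}b=0 .
\]
Recall that $4ab=f^2-h^2$. The sum of the two equations is equivalent to $(2f^2-h^2)\kappa_+=fh\,\nu$. Their combination with coefficients $1/b$ and $1/a$ is equivalent to $(3f^2-2h^2)\kappa_+=h^2\kappa_-$.
\end{proof}

\begin{proposition}\label{ratio}
The ratio $b/a$ is locally constant on the set where $W\ne0$ and $(p,q)\ne(0,0)$.
\end{proposition}
\begin{proof}
Suppose that $d(b/a)\ne0$ at a point of this set. Near that point $|a/b|\notin\{\frac12,2\}$ on a dense subset, so $W$ is diagonal by continuity. By symmetry we may assume $p\ne0$. Then Lemma \ref{shape} applies with $c\ne0$, and $\mu\ne0$.

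By \eqref{table} and \eqref{bianchi},
\[
0=\B(2,-2,0;1,-1)=E_0\mu+2\mu\,E_0\log|b| .
\]
The same holds with $a$ in place of $b$, and so $E_0(b/a)=0$.

Next put
\begin{gather*}
\ell_+=\Gamma_{12}(E_{-2})=\frac{E_1f}f,\qquad
\ell_-=\Gamma_{1,-2}(E_2)=\frac{E_1h}h,\\
\ell_0=\Gamma_{10}(E_0)=\frac{E_1a}a .
\end{gather*}
From \eqref{table} we obtain
\begin{align}
\B(1,2,-2;1,-1)&=E_1\mu+(3\kappa_++\nu)\ell_+-(3\kappa_-+\nu)\ell_-,\label{b1}\\
\B(2,-2,0;1,0)&=\mu\ell_0-2\nu(\ell_+-\ell_-),\label{b2}\\
\B(1,2,-2;2,-2)&=E_1(\kappa-\nu)+(3\kappa_+-\nu)\ell_++(3\kappa_--\nu)\ell_-,\label{b3}\\
\B(1,-1,-2;1,2)&=E_1\kappa_++(3\kappa_++\nu)\ell_+,\label{b4}\\
\B(1,2,0;-2,0)&=-E_1\nu-2\nu\ell_--(\kappa_++\nu)\ell_0,\label{b5}\\
\B(1,-1,0;1,0)&=E_1\nu+(\kappa+2\nu)\ell_0.\label{b6}
\end{align}
By \eqref{bianchi}, both \eqref{b1} and \eqref{b2} equal $-C_1(2,-2)$. The last four expressions equal, in this order,
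\begin{gather*}
C_{-2}(1,2)-C_2(-2,1),\qquad C_2(-2,1)-C_1(1,-1),\\
C_0(0,1)-C_{-2}(1,2),\qquad C_0(0,1)-C_1(1,-1).
\end{gather*}
So \eqref{b6} is the sum of \eqref{b3}, \eqref{b4} and \eqref{b5}. Pass to an equivalent pair with $a=1$. Then $\ell_0=0$, and our two relations become
\begin{align*}
E_1\mu+3(\kappa_++\nu)\ell_+-3(\kappa_-+\nu)\ell_-&=0,\\
E_1(2\kappa_++\kappa_--3\nu)+6\kappa_+\ell_++3(\kappa_--\nu)\ell_-&=0 .
\end{align*}
Here $f=1+b$, $h=1-b$, $\ell_+=E_1b/f$ and $\ell_-=-E_1b/h$. Lemma \ref{shape} gives
\begin{gather*}
\mu=-12cb\,f,\qquad \kappa_++\nu=2ch(1+3b),\qquad\kappa_-+\nu=2c(1+8b+3b^2),\\
2\kappa_++\kappa_--3\nu=6cb(b^2+4b-1),\qquad\kappa_--\nu=2cb(3+8b+b^2).
\end{gather*}
Substituting, we find
\begin{align*}
f^2h\,E_1(cb)&=c\,(1+4b+3b^2+4b^3)\,E_1b,\\
(1-4b-b^2)\,h\,E_1(cb)&=c\,f^2(1-4b)\,E_1b .
\end{align*}
We eliminate $E_1(cb)$ by means of the identity
\[
(1-4b-b^2)(1+4b+3b^2+4b^3)-(1+b)^4(1-4b)=-4b^2(1-b)^2,
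\]
and obtain $c\,b^2h^2E_1b=0$. Hence $E_1(b/a)=0$, and by symmetry $E_2(b/a)=0$. Since $b/a$ is real, $d(b/a)=0$, a contradiction.
\end{proof}

\section{Reduction to dimension four}

\begin{proposition}\label{untwisted}
Suppose that $a>b>0$ and $p=q=0$ on an open set. If $u$ has no zeros there, $(g,\psi)$ is locally of type \emph{IV}. If $u\equiv0$, it is locally of type \emph{II} or \emph{III} on a dense open subset.
\end{proposition}
\begin{proof}
Put $\vartheta=d_1\log a+d_2\log b$ and $\psi^*=b\omega_1+a\omega_2$, the Hodge dual of $\psi$ in $H$. From \eqref{Gamma} and \eqref{str} we obtain
\begin{equation}\label{domega}
\begin{aligned}
d\eta&=\vartheta\wedge\eta-\frac{2u}{ab}\,\psi^*,\\
d\omega_1&=d_2\log(fh)\wedge\omega_1+d_1\log(f/h)\wedge\omega_2+2(E_0\log a)\,\eta\wedge\omega_1,\\
d\omega_2&=d_1\log(fh)\wedge\omega_2+d_2\log(f/h)\wedge\omega_1+2(E_0\log b)\,\eta\wedge\omega_2.
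\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{dstar}
d\psi^*=3\vartheta\wedge\psi^*+\eta\wedge\big(b\,E_0\log(a^2b)\,\omega_1+a\,E_0\log(ab^2)\,\omega_2\big).
\end{equation}

Assume that $u\ne0$, and choose the sign of $E_0$ so that $u>0$. A conformal change leaves $u$ fixed and multiplies $ab$ by $\Omega^2$, so we can arrange that $u=ab$. The horizontal part of $d^2\eta=0$ is then $-4\vartheta\wedge\psi^*=0$. Hence $\vartheta=0$ and $d\eta=-2\psi^*$. Now $d\psi^*=0$, and \eqref{dstar} gives $E_0a=E_0b=0$. By \eqref{Gamma}, $E_0$ is a unit Killing field. By \eqref{T}, $\mathcal L_{E_0}\psi=3S=0$. Thus $g$ and $\psi$ project to the local space $N$ of orbits of $E_0$. Since $\vartheta=0$, the form $\zeta$ vanishes on $H$, and so $\psi$ is Killing on $N$. This is type IV.

Assume now that $u\equiv0$. Then $H$ is integrable, and after a conformal change $\eta=dt$. This forces $\vartheta=0$, that is,
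\begin{equation}\label{sep}
d_1a=d_2b=0,
\end{equation}
and so $\zeta=0$. Write $M=N\times\mathbb R$ locally, with $E_0=\partial_t$. By \eqref{str}, $\mathcal L_{E_0}\alpha$ is a multiple of $\alpha$, with a coefficient whose real part is $E_0\log a$. The analogous statement holds for $\beta$. Therefore the two plane fields do not depend on $t$, and
\[
g=dt^2+a^2g_1+b^2g_2,\qquad\psi=a^3\chi_1+b^3\chi_2,
\]
where the metrics $g_j$ on these planes and their area forms $\chi_j$ do not depend on $t$. With $r=b/a$, equations \eqref{domega} give on $N$
\begin{align*}
d\chi_1&=-\frac{2r\,d_2r}{1-r^2}\wedge\chi_1+\frac{2r^2\,d_1r}{1-r^2}\wedge\chi_2,\\
d\chi_2&=\frac{2\,d_2r}{r^2(1-r^2)}\wedge\chi_1-\frac{2\,d_1r}{r(1-r^2)}\wedge\chi_2 .
\end{align*}
The four $1$-forms appearing as coefficients are independent of $t$. The two multiples of $d_1r$ have ratio $-r^3$, and so do the two multiples of $d_2r$. Hence $E_0r=0$ wherever $d_Hr\ne0$. On this set $E_0\log a=E_0\log b$, and by \eqref{sep} this function depends only on $t$. So $a$ and $b$ are a common function of $t$ times functions on $N$. Dividing by that function gives type II.

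On an open set where $d_Hr=0$, \eqref{sep} shows that $a$ and $b$ depend only on $t$. Then $\psi$ is parallel on the hypersurfaces $t=\mathrm{const}$, which are therefore local products of surfaces. This is type III.
\end{proof}

\begin{remark}\label{converse}
The forms of types I and II are clearly Killing, and those of type III are Killing by Lemma \ref{conn}. For type IV, orient $N$ so that $a,b>0$, and let $F^*$ be the endomorphism associated with $*_N\psi$. Then $\nabla E_0=-F^*$, $[F,F^*]=0$ and $FF^*=-ab$ on $H$. It follows that $\nabla_{E_0}\psi=0$ and that $(\nabla_X\psi)(E_0,Y)=-ab\,g(X,Y)$ for horizontal $X,Y$. The horizontal part of $\nabla\psi$ is the covariant derivative on $N$. Hence \eqref{CK} holds with $\zeta=ab\,\eta$. Finally, \eqref{sep} and \eqref{T} give $T=d\log(ab)\wedge\psi$, so that $(ab)^{-3}\psi$ is closed.
\end{remark}

\section{Nearly Sasakian structures, homogeneous models and vortices}

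Throughout this section $a$ and $b$ are constants. Any solution with constant ratio $b/a$ is equivalent to one of this kind. We have $\zeta=u\eta$. Define real $1$-forms $A_1,A_2$ and constants $m_1,m_2$ by
\[
iA_1=\Gamma_{1,-1}+\frac{iu}a\eta,\qquad iA_2=\Gamma_{2,-2}+\frac{iu}b\eta,\qquad
m_1=\frac1a+\frac1f,\qquad m_2=\frac1b+\frac1f .
\]

\begin{lemma}\label{pq}
We have $pq=0$.
\end{lemma}
\begin{proof}
We may assume $a^2\ne b^2$. With $n_1=1/a+1/h$, equations \eqref{str} give
\begin{align*}
d\alpha&=iA_1\wedge\alpha-i\eta\wedge(m_1p\,\be+n_1q\,\beta),\\
d\eta&=-2u\Big(\frac{\omega_1}a+\frac{\omega_2}b\Big)+\frac2{ab}\,\mathrm{Re}\,(ifp\,\al\wedge\be-ihq\,\al\wedge\beta).
\end{align*}
The horizontal part of $\alpha\wedge d^2\alpha=0$ is $\alpha\wedge d\eta\wedge(m_1p\be+n_1q\beta)=0$. This means $pq(hm_1+fn_1)=0$, and $hm_1+fn_1=4a^2/(fh)\ne0$.
\end{proof}

Changing the sign of $b$ if necessary, we assume from now on that $q=0$. Put
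\[
\Theta=p\,\al\wedge\be,\qquad\Theta_+=\Theta+\bar\Theta,\qquad\Theta_-=i(\Theta-\bar\Theta),\qquad
\pi=dp-i(A_1+A_2)p .
\]
For $a^2\ne b^2$ the structure equations are
\begin{equation}\label{cst}
\begin{aligned}
d\alpha&=iA_1\wedge\alpha-im_1p\,\eta\wedge\be,\\
d\beta&=iA_2\wedge\beta+im_2p\,\eta\wedge\al,\\
d\eta&=-2u\Big(\frac{\omega_1}a+\frac{\omega_2}b\Big)+\frac f{ab}\,\Theta_- .
\end{aligned}
\end{equation}
They imply
\begin{equation}\label{dTheta}
d\omega_j=m_j\,\eta\wedge\Theta_+,\qquad
d\Theta=\pi\wedge\al\wedge\be-|p|^2\eta\wedge(m_2\omega_1+m_1\omega_2).
\end{equation}
For $a=b$ the first two equations of \eqref{cst} have additional terms containing $\Gamma_{1,-2}$. These cancel in $d(\omega_1+\omega_2)$ and in $d\Theta$, which are still given by \eqref{dTheta}.

\begin{lemma}\label{uconst}
The function $u$ is constant, and
\[
\pi(E_{-1})=\pi(E_{-2})=0,\qquad\pi(E_0)=-ikp,\qquad\text{where}\quad k=\frac{2u(bm_1+am_2)}f .
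\]
If $a=b$, then $|p|$ is constant as well.
\end{lemma}
\begin{proof}
We have $d\psi=3\eta\wedge\Theta_+$ and $d\eta\wedge\Theta_+=0$. Hence $\eta\wedge d\Theta_+=0$, which gives $\pi(E_{-1})=\pi(E_{-2})=0$. Then $d\Theta_-=2\,\mathrm{Re}\,(i\pi(E_0)\,\eta\wedge\al\wedge\be)$, and $d^2\eta=0$ reads
\[
-2\,du\wedge\Big(\frac{\omega_1}a+\frac{\omega_2}b\Big)-2u\Big(\frac{m_1}a+\frac{m_2}b\Big)\eta\wedge\Theta_++\frac f{ab}\,d\Theta_-=0 .
\]
This gives $du=0$ and the value of $\pi(E_0)$. In particular $E_0|p|^2=0$. If $a=b$, the part of $d^2\Theta=0$ containing $\eta$ is $\eta\wedge d|p|^2\wedge(\omega_1+\omega_2)=0$, so that $d|p|^2=0$.
\end{proof}

\begin{proposition}\label{equal}
If $a=b$, then $(g,\psi)$ is locally of type \emph{II} or \emph{IV} when $p=0$, and of type \emph{V} when $p\ne0$.
\end{proposition}
\begin{proof}
Normalize $a=b=1$. Then $(F,E_0,\eta,g)$ is an almost contact metric structure, and \eqref{CK} is equivalent to
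\[
(\nabla_XF)X=u\,\big(g(X,X)E_0-\eta(X)X\big),
\]
with $u$ constant. If $u=0$ the structure is nearly cosymplectic. Otherwise we may take $u>0$, and it is nearly Sasakian for the metric $u^2g$. It is coK\"ahler, respectively Sasakian, if and only if $T=0$, that is, $p=0$. In these two cases it is of type II, respectively IV, with $N$ K\"ahler.
\end{proof}

\begin{lemma}\label{curv}
Let $a^2\ne b^2$ and $p\ne0$. Then $m_1\pi(E_1)=m_2\pi(E_2)=0$, and there are functions $x_1,x_2$ such that
\begin{equation}\label{dA}
\begin{aligned}
dA_1&=m_1\Big(\frac{2u}a\Theta_-+\frac{f|p|^2}{ab}\,\omega_2\Big)+x_1\omega_1,\\
dA_2&=m_2\Big(\frac{2u}b\Theta_-+\frac{f|p|^2}{ab}\,\omega_1\Big)+x_2\omega_2 .
\end{aligned}
\end{equation}
If $m_1\ne0$, then
\begin{equation}\label{x1}
x_1=-\frac{2uk}a-\frac{m_2f|p|^2}{ab}.
\end{equation}
Moreover,
\begin{equation}\label{Wlow}
W_{1,-1,2,-2}=-\frac{2(u^2+|p|^2)}{ab}.
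\end{equation}
\end{lemma}
\begin{proof}
The equation $d^2\alpha=0$ reads $dA_1\wedge\alpha=m_1(p\,d\eta-\eta\wedge\pi)\wedge\be$. By \eqref{cst},
\[
p\,d\eta\wedge\be=\Big(\frac{2u}a\,i\Theta+\frac{f|p|^2}{ab}\,\omega_2\Big)\wedge\alpha .
\]
Reducing modulo $\alpha$ gives $m_1\pi(E_1)=0$, and hence $m_1\eta\wedge\pi\wedge\be=0$. A real $2$-form whose product with $\alpha$ vanishes is a multiple of $\omega_1$. This proves the first equation in \eqref{dA}, and the second follows by symmetry. Since $d\Theta_-=k\,\eta\wedge\Theta_+$, the coefficient of $\eta\wedge\Theta_+$ in $d^2A_1=0$ gives \eqref{x1}.

Finally, $\Gamma_{12}$ is a multiple of $\eta$ and $\Gamma_{1,-2}=0$, so that
\[
R(\cdot,\cdot,E_2,E_{-2})=d\Gamma_{2,-2}+\Gamma_{20}\wedge\overline{\Gamma_{20}} .
\]
The coefficient of $\omega_1$ in this form is
\[
i\Big(\frac{m_2f|p|^2}{ab}+\frac{2u^2}{ab}-\frac{|p|^2}{b^2}\Big)=\frac{2i(u^2+|p|^2)}{ab}.
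\]
The Ricci tensor does not contribute to $R_{1,-1,2,-2}$, and $\omega_1(E_1,E_{-1})=i$. This proves \eqref{Wlow}.
\end{proof}

We can now describe the last two families.

\begin{example}[Homogeneous models]\label{hom}
Fix non-zero real constants $a,b$ with $a^2\ne b^2$, and constants $p>0$ and $u\in\mathbb R$. Regard $\alpha,\beta,\eta,A_1$ as independent forms and put $A_2=k\eta-A_1$. Impose \eqref{cst} and the first equation of \eqref{dA}, with $x_1$ given by \eqref{x1}.

These equations are consistent. Indeed $d^2\eta=0$ by the definition of $k$, $d^2\alpha=0$ by the computation in Lemma \ref{curv}, and $d^2A_1=0$ by the choice of $x_1$. Also $d^2\beta=0$, because $k\,d\eta-dA_1$ has the form required by the second equation of \eqref{dA}. So they are the Maurer-Cartan equations of a $6$-dimensional Lie algebra $\mathfrak g$. The vector dual to $A_1$ rotates $\alpha$ and $\beta$ in opposite directions. Therefore
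\[
g=2|\alpha|^2+2|\beta|^2+\eta^2,\qquad\psi=a\omega_1+b\omega_2
\]
descend to a locally homogeneous $5$-manifold. There $\psi$ is conformal Killing with $\zeta=u\eta$, and $W\ne0$ by \eqref{Wlow}.

Suppose that $a,b>0$. The matrix $\left(\begin{smallmatrix}0&-m_1p\\-m_2p&-k\end{smallmatrix}\right)$ has distinct real eigenvalues $l_\pm$. So there are independent combinations $\gamma_\pm$ of $\alpha$ and $\be$ with $d\gamma_\pm=i(A_1+l_\pm\eta)\wedge\gamma_\pm$. Differentiating, we get $d(A_1+l_\pm\eta)=x_\pm\,i\bar\gamma_\pm\wedge\gamma_\pm$ with $x_\pm$ constant. The sum of these two forms is $dA_1-dA_2$. As a Hermitian form in $(\alpha,\be)$, it has the matrix
\[
-2\begin{pmatrix}
\frac{uk}a+\frac{m_2fp^2}{ab}&up\big(\frac{m_2}b-\frac{m_1}a\big)\\[3pt]
up\big(\frac{m_2}b-\frac{m_1}a\big)&\frac{uk}b+\frac{m_1fp^2}{ab}
\end{pmatrix}.
\]
This is negative definite, because $ukf/(ab)=2u^2(m_1/a+m_2/b)$ and $m_1,m_2>0$. Hence $x_\pm<0$ and $\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, and the isotropy is the diagonal circle. We obtain invariant structures on $V_2(\mathbb R^4)\cong S^2\times S^3$, with parameters $b/a$ and $u/p$.
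\end{example}

\begin{example}[Vortex models]\label{vortex}
Let $\Sigma$ be a Riemann surface with a conformal metric $g_\Sigma$ and area form $\omega_2$. Let $L$ be a Hermitian holomorphic line bundle on $\Sigma$, with Chern connection $d-iB$ in a unitary frame. Let $P\not\equiv0$ be a holomorphic $L$-valued $1$-form, and let $u\in\mathbb R$. Assume the vortex equation
\begin{equation}\label{vx}
dB+\tfrac34\,iP\wedge\bar P=6u^2\omega_2 .
\end{equation}
We construct a $5$-manifold $M\to\Sigma$ with an $L$-valued $1$-form $\alpha$ and a real $1$-form $\eta$ such that
\begin{equation}\label{vs}
\begin{aligned}
d\alpha&=i(B-3u\eta)\wedge\alpha-\tfrac{3i}2\,\eta\wedge P,\\
d\eta&=-u\,i\al\wedge\alpha+2u\,\omega_2-\tfrac i2(\al\wedge P-\alpha\wedge\bar P).
\end{aligned}
\end{equation}
Writing $P=p\be$, these are the equations \eqref{cst} with $a=2$ and $b=-1$. Hence $\psi=2i\al\wedge\alpha-\omega_2$ is conformal Killing for $g=2|\alpha|^2+g_\Sigma+\eta^2$, with $\zeta=u\eta$.

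If $u\ne0$, put $\alpha'=\alpha+P/(2u)$ and $A=B-3u\eta$. Using \eqref{vx} and $dP=iB\wedge P$, we see that \eqref{vs} is equivalent to
\begin{equation}\label{hyp}
d\alpha'=iA\wedge\alpha',\qquad dA=3u^2\,i\bar\alpha'\wedge\alpha' .
\end{equation}
These are the structure equations of a surface $\Sigma'$ of curvature $-3u^2$. We take as $M$ the circle bundle over $\Sigma\times\Sigma'$ of unitary isomorphisms $T\Sigma'\to L$. The form $\alpha'$ is the tautological form, and $\eta=(B-A)/(3u)$ is a multiple of the natural connection form.

If $u=0$, consider on $L\oplus\mathbb R$ the connection
\[
D(v,t)=\Big(dv-iBv-\tfrac{3i}2Pt,\ dt-\tfrac i2(P\bar v-\bar Pv)\Big).
\]
It is flat by \eqref{vx} and $dP=iB\wedge P$, and \eqref{vs} says that $(\alpha,\eta)$ is $D$-closed. We take as $M$ the total space of $L\oplus\mathbb R$, with $(\alpha,\eta)=Ds$ for the tautological section $s$.

Let $\Sigma$ be closed, and fix $g_\Sigma$, the holomorphic bundle $L$ and $P$. Then \eqref{vx} can be solved for the Hermitian metric of $L$ whenever $2\pi\deg L<6u^2\,\mathrm{Area}(\Sigma)$, see \cite{KW,Br}. Taking $\Sigma'$ closed, we obtain closed examples with $u\ne0$ and arbitrary $g_\Sigma$.
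\end{example}

\begin{proposition}\label{twisted}
Let $a^2\ne b^2$ and $p\ne0$. If $m_1m_2\ne0$, then $(g,\psi)$ is locally of type \emph{VI}. Otherwise it is locally of type \emph{VII}.
\end{proposition}
\begin{proof}
If $m_1m_2\ne0$, Lemmas \ref{uconst} and \ref{curv} give $\pi=-ikp\,\eta$. On the circle bundle of adapted frames with $p>0$, this means that $p$ is constant and $A_1+A_2=k\eta$. So $(\alpha,\beta,\eta,A_1)$ satisfies the equations of Example \ref{hom}.

Otherwise, by symmetry, $m_2=0$, that is $a=-2b$. Multiplying $\psi$ by a constant, we take $a=2$ and $b=-1$. Then $f=1$, $m_1=\frac32$ and $k=-3u$. Since $d\beta=iA_2\wedge\beta$, there is a local submersion onto a surface $\Sigma$, and we can choose the frame so that $\beta$ is pulled back from $\Sigma$. We give $\Sigma$ the complex structure for which $\be$ has type $(1,0)$.

Put $B=A_1+3u\eta$ and $P=p\be$. Then \eqref{cst} becomes \eqref{vs}. We have $\pi=3iup\,\eta+\pi(E_2)\be$, so that $dP=iB\wedge P$. Equations \eqref{dA} and \eqref{x1} give \eqref{vx}. In particular $dB$ is basic. After a rotation of $E_1$, the form $B$ is pulled back from $\Sigma$, and then so is $P$.

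If $u\ne0$, \eqref{hyp} gives a local submersion onto $\Sigma'$, and with it a local isomorphism with the circle bundle of Example \ref{vortex}. If $u=0$, the Poincar\'e lemma for the flat connection $D$ gives a section $s$ with $Ds=(\alpha,\eta)$. This section identifies $M$ locally with the total space of $L\oplus\mathbb R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On a dense open set, the rank of $\psi$ and the multiplicities of the eigenvalues of $F$ are locally constant, and each of $W$, $u$ and $(p,q)$ is locally either identically zero or nowhere zero. If $W\equiv0$, the metric is conformally flat. Rank two is covered by Lemma \ref{rank2}, and $a=b$ by Proposition \ref{equal}.

Let $a^2\ne b^2$ and $W\ne0$. If $p=q=0$, we apply Proposition \ref{untwisted}. Otherwise $b/a$ is constant by Proposition \ref{ratio}, and we apply Lemma \ref{pq} and Proposition \ref{twisted}. The remaining statements follow from Remarks \ref{inv} and \ref{converse} and from the two examples.
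\end{proof}

\section{Closed manifolds}

We use Aronszajn's theorem \cite{Ar} in the following form. If a smooth section $s$ of a vector bundle over a connected manifold satisfies $|\nabla^*\nabla s|\le C(|s|+|\nabla s|)$, then the set $\{s\ne0\}$ is dense or empty.

\begin{proof}[Proof of Theorem \ref{global}]
Let $Z$ be the zero set of $\psi$. On $M\setminus Z$ we work with the pair $(\hat g,\hat\psi)=(|\psi|^{-2}g,|\psi|^{-3}\psi)$, and we label the eigenvalues so that $a\ge b\ge0$. Let $O$ be the open set where the rank is four, $W\ne0$ and $[F,S]\ne0$.

By Proposition \ref{ratio}, the smooth function $|\hat\psi\wedge\hat\psi|^2$ has zero differential on $O$. This includes the points where $a=b$, since the function is maximal there. Thus $a$ and $b$ are locally constant on $O$. By Lemmas \ref{pq} and \ref{uconst}, so is $u^2$.

By hypothesis and Theorem \ref{main}, some $x_0\in O$ has $u\ne0$. Let $U$ be the component through $x_0$ of the interior of the closure of $O$ in $M\setminus Z$. On $U$ the functions $a$, $b$ and $u^2\ne0$ are constant. We claim that $U$ is closed in $M\setminus Z$. Let $x\notin Z$ lie in the closure of $U$, and let $V$ be a small connected neighbourhood of $x$. Then $V$ meets $O$, and it suffices to show that $O$ is dense in $V$.

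Suppose first that $a\ne b$ on $U$. By \eqref{Wlow}, $|W|$ is bounded below on $U$. So we may assume that $W\ne0$ and $a\ne b$ on $V$, and then $O\cap V=\{(p,q)\ne(0,0)\}$. Let $s$ denote $p$ or $q$. Lemmas \ref{uconst} and \ref{curv} apply on $\{s\ne0\}$, with $b$ replaced by $-b$ if $s=q$, and in both cases $m_1\ne0$. They give equations
\[
E_ys=c_ys\qquad\text{for } y=0,\pm1\text{ and for one of }y=\pm2,
\]
whose coefficients $c_y$ are given by expressions that are smooth on all of $V$. These equations hold trivially in the interior of $\{s=0\}$, and hence on $V$ by continuity. The operator $E_0^2+2E_{-1}E_1+2E_{\mp2}E_{\pm2}$ has the principal symbol of the Laplacian, so Aronszajn's theorem applies to $s$. Since $O\cap V\ne\emptyset$, it is dense in $V$.

Suppose now that $a=b$ on $U$. Then $|p|$ is a non-zero constant on $U$, by Lemma \ref{uconst}. So we may assume that $[F,S]\ne0$ on $V$ and that $|u|$ is bounded below there. In particular $O\cap V=\{W\ne0\}$. On a component of $O\cap V$ with $a\ne b$, equation \eqref{Wlow} would bound $|W|$ below. Such a component would be closed in $V$, and hence equal to $V$. This is impossible, since $a=b$ at $x$. By Proposition \ref{equal}, $\hat g$ is therefore Einstein on $O\cap V$. There the second Bianchi identity gives $|\nabla^*\nabla W|\le C|W|$, with $C$ depending only on a curvature bound. By continuity this inequality holds on $V$, and again $O$ is dense in $V$.

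Thus $U$ is a component of $M\setminus Z$. If $a\ne b$, then $|\psi|^2|W|_g=|W|_{\hat g}$ is bounded below on $U$, so the closure of $U$ misses $Z$. If $a=b$, then $\hat g$ is Einstein with positive scalar curvature on $U$. It is also complete, because $\psi$ is Lipschitz and vanishes on $Z$. So $U$ is compact by Myers' theorem. In both cases $U=M$.

The first assertion now follows from Propositions \ref{equal} and \ref{twisted}. In the case $m_1m_2\ne0$, the function $|p|$ is constant. In the case $m_2=0$, the equations \eqref{vx}, \eqref{vs} and $dP=iB\wedge P$ extend to the zeros of $p$ by continuity.

Finally, let $\pi_1(M)$ be finite, and let $\tilde M$ be the universal cover. In the nearly Sasakian case $\hat g$ is homothetic to a Sasaki-Einstein metric. In type VII, the local submersions to the hyperbolic plane given by \eqref{hyp} are unique up to isometry. They would combine into a submersion of the compact manifold $\tilde M$ to the hyperbolic plane, which is impossible.

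In type VI, the local infinitesimal automorphisms of $(\hat g,\hat\psi)$ form a locally constant sheaf with stalk $\mathfrak g$, so they extend to $\tilde M$. Hence $\tilde M=G/S^1$, with $G$ compact, connected and of dimension six. As $\tilde M$ is simply connected, the centre of $G$ has dimension at most one, and so $\mathfrak g=\mathfrak{so}(4)$. The circle acts on the two horizontal planes with weights of equal absolute value. Therefore $\tilde M=V_2(\mathbb R^4)$.
\end{proof}

\section{Einstein manifolds}

In this section we make no conformal change. The Cotton tensor of an Einstein metric vanishes, so all the components $\B(x,y,z;v,w)$ are zero.

\begin{proof}[Proof of Theorem \ref{einstein}]
The metric is real analytic \cite{DK}, and hence so is $\psi$. It is therefore enough to argue on an open set where the rank is four, $u\ne0$, $W\ne0$, and the multiplicities of the eigenvalues are constant.

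Suppose first that $a^2\ne b^2$. We claim that $W$ is diagonal. If not, we may assume that $a=-2b$ on an open set. Up to symmetries and conjugation, the only additional component of $W$ is $\sigma=W_{1,2,2,0}$. Using \eqref{Gamma} we compute
\[
0=\B(-1,1,2;1,2)=\sigma\big(2\Gamma_{10}(E_{-1})-\Gamma_{-1,0}(E_1)\big)=-\frac\sigma a\,(E_0a+3iu).
\]
Since $u\ne0$, this gives $\sigma=0$, and the claim follows.

By \eqref{table},
\begin{equation}\label{alg}
\begin{aligned}
0=\B(1,-1,2;-2,0)
&=-(\kappa_-+\nu)\Gamma_{-1,0}(E_1)+(\kappa_++\nu)\Gamma_{10}(E_{-1})-\mu\Gamma_{-2,0}(E_2)\\
&=\mu\,E_0\log|b/a|-iu\Big(\frac{\kappa+2\nu}a+\frac\mu b\Big).
\end{aligned}
\end{equation}
The imaginary parts of this equation and of its image under the interchange of $1$ and $2$ give
\begin{equation}\label{Eshape}
(\kappa_+,\kappa_-,\nu)=c\,(h^2,f^2,fh),\qquad\mu=-4abc,
\end{equation}
for a function $c\ne0$. If $p\ne0$, comparing the values of $\kappa_-/\kappa_+$ in \eqref{Eshape} and in Lemma \ref{shape} gives $f^2=h^2$, which is absurd. So $p=0$, and by symmetry $q=0$.

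Next, the vanishing of \eqref{b2} reads
\[
-4b\,E_1a=2fh(\ell_+-\ell_-)=4(a\,E_1b-b\,E_1a).
\]
Hence $E_1b=0$, and by symmetry $E_2a=0$. The real part of \eqref{alg} gives $E_0\log|a|=E_0\log|b|$. Denoting this function by $\chi$, we get $T=\chi\,\eta\wedge\psi$ from \eqref{T}. The horizontal part of $dT=0$ is
\[
-2u\chi\Big(\frac ab+\frac ba\Big)\omega_1\wedge\omega_2=0 .
\]
Thus $\chi=0$ and $d\psi=0$.

Suppose now that $a=b$. By Lemma \ref{FW}, $W_{xyzw}=0$ unless there are as many positive as negative indices. In any adapted frame, define $\kappa_\pm$ and $\nu$ as in Section 3. Since $W(H,H,H,E_0)=0$, only the forms $\Gamma_{s0}$ enter $\B(1,-1,2;-2,0)$. Moreover $q=0$, and $p$ multiplies only vanishing components of $W$. Hence \eqref{alg} is still valid, and it gives $\kappa_+=\nu=0$ in every adapted frame. It follows that $E_0\lrcorner\,W=0$ and that $W$ is an anti-self-dual Weyl tensor on $H$.

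For horizontal indices $y,z,v$ we then have
\[
0=\B(0,y,z;v,0)=-W(E_y,E_z,E_v,\nabla_{E_0}E_0).
\]
A non-zero anti-self-dual Weyl tensor has trivial kernel. So $\nabla_{E_0}E_0=0$, which by \eqref{Gamma} means $d_Ha=0$. As $u\ne0$, the distribution $H$ is not integrable on any open set, and hence $a$ is constant. By Proposition \ref{equal} and its proof, up to constant factors $\psi$ is the fundamental form of a nearly Sasakian structure for $g$. This structure is either Sasakian, in which case $d\psi=0$, or non-Sasakian.
\end{proof}

\end{document}
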